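# Anderson localization at all energies and for every disorder on finitely ramified fractal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Anderson model on the graph of any connected post-critically finite (p.c.f.) self-similar fractal almost surely has an orthonormal basis of exponentially decaying eigenfunctions, and is dynamically localized at all energies. The single-site law is arbitrary, provided it is not a point mass. Bernoulli laws, arbitrarily weak disorder and laws without moments are all allowed. This proves a conjecture of Shou, Wang and Zhang on the Sierpiński simplex graphs. The proof builds on the junction-matrix expansion of the resolvent due to Ionescu, Pearse, Rogers, Ruan and Strichartz. It uses neither a Wegner estimate nor unique continuation.

## 1. Introduction

### The problem and previous results

Let $H=-\Delta+V$ be the Anderson model on the Sierpiński gasket graph or one of its $d$-dimensional analogues. Shou, Wang and Zhang [SWZ2, Conjecture 1.6] conjectured that, for every nontrivial law of the i.i.d. potential, $H$ has pure point spectrum and a complete basis of exponentially localized eigenfunctions. The best previous results on the gasket are the following.

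* For regular laws, localization holds at large disorder, as on any graph of bounded degree [AM, AW].
* Molchanov and Zheng [MZ] proved Simon–Spencer type theorems and localization results, using large values of the potential as barriers.
* For laws with a bounded, compactly supported density, Shou, Wang and Zhang proved spectral and dynamical localization near the bottom of the spectrum [SWZ2, Corollary 1.5]. They used their Lifshitz tail estimate [SWZ1].

For bounded potentials at weak disorder, the rest of the spectrum was open. For Bernoulli potentials I know of no localization result on the gasket in any energy range.

On $\mathbb Z$, singular laws are treated with transfer matrices [CKM]. In higher dimensions they are treated near the spectral edge with unique continuation [BK, DS, LZ, LLZ]. Unique continuation fails on the gasket, whose Laplacian has finitely supported eigenfunctions [Te]. The recent all-disorder result on $\mathbb Z^2$ [OA] concerns the uniform law and the spectral type only.

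### Results

Let $X$ be an infinite connected graph with distance $d$. For $A\subset X$, let $\partial A$ be the set of vertices outside $A$ that are adjacent to $A$, and put $\bar A=A\cup\partial A$. Paths are self-avoiding.

Given nonempty sets $X=J_0\supset J_1\supset\cdots$ and $a\in J_n$, the *star* $O_n(a)$ is the connected component of $a$ in $(X\setminus J_n)\cup\{a\}$. We call $X$ **finitely ramified** if the sets $J_n$ and an integer $k\ge2$ can be chosen so that:

* **(F1)** $|O_n(a)|\le k^n$ and $|\partial O_n(a)|\le k$ for all $n\ge 0$ and $a\in J_n$.
* **(F2)** Every path between two distinct points of $J_{n+1}$ has an interior vertex in $J_n$.

For a one-sided or two-sided Sierpiński simplex graph, take $J_n$ to be the corners of the simplices of side $2^n$.

More generally, let $X$ be a blow-up of a connected p.c.f. set [Ki], that is, an increasing union of its graph approximations $G_m$, each embedded as a cell of the next. For each $m$, $X$ is a union of copies of $G_m$ that meet only at boundary points, with bounded multiplicity. Choose $m_0$ so that no $m_0$-cell contains two boundary points of the fractal. Let $J_n$ consist of the boundary points of the copies of $G_{nm_0}$. Then (F1) and (F2) hold. So all nested fractals are covered.

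Throughout, $X$ is finitely ramified. The operator $H_0$ is a real symmetric matrix with finitely many distinct entries, whose off-diagonal entries are nonzero exactly on the edges. An example is $H_0=-\Delta$. We put $H=H_0+V$, where the $V_x$ are real i.i.d. random variables whose law is **not a point mass**.

Let $\mu_{xy}$ be the spectral measure of $H$ for $\delta_x,\delta_y$, and define
$$Q_I(x,y)=|\mu_{xy}|(I)\ \ge\ \sup_t\big|\langle\delta_x,e^{-itH}1_I(H)\delta_y\rangle\big|.$$

**Theorem 1.** For every compact interval $I$ there are $\gamma,\beta,C>0$ such that, for all $x,y\in X$,
$$\mathbb P\big(Q_I(x,y)>e^{-\gamma d(x,y)}\big)\le Ce^{-d(x,y)^\beta}.$$

**Corollary 2.** Almost surely, $\ell^2(X)$ has an orthonormal basis of exponentially decaying eigenfunctions of $H$. In particular, Conjecture 1.6 of [SWZ2] is true.

**Theorem 3.** If the law of $V_x$ is uniformly Hölder continuous, then for every compact $I$ there are $C,\gamma>0$ with $\mathbb E\,Q_I(x,y)\le Ce^{-\gamma d(x,y)}$.

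If $V$ is bounded, $I$ may contain the whole spectrum. For every law, Theorem 1 gives stretched exponential decay of $\mathbb E\,Q_I$, and hence strong dynamical localization. The proof does not give explicit constants.

### Method and credits

The key idea of [IPRRS] is to solve the resolvent equation inside the cells and collect the mismatch at the junctions in a finite matrix $B^{(\lambda)}$. The resolvent is then recovered by inverting this matrix and telescoping over the junctions. On a graph, $B^{(\lambda)}$ is the Schur complement of $H-z$ onto the junctions. This construction survives the addition of a random potential, and the matrix has bounded size at every scale.

We telescope one junction at a time and normalize each term. The quantity to estimate becomes $|G(x,y)|/|G(x,x)G(y,y)|^{1/2}$. Its smallness, conditionally on an arbitrary exterior potential, improves from scale to scale without a Wegner estimate (Section 5). Sections 3 and 4 provide the initial estimate at every energy. Section 6 derives localization from fixed-energy bounds for an arbitrary law.

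Other borrowed ideas are multiscale analysis and its bootstrap [FS, GK], almost analytic extensions, and Gouëzel's extraction from the true law of a small component that works against every environment [Go]. A rare auxiliary law with estimates uniform in the exterior also appears in [OA]. Theorem 3 uses the finite-volume argument of [ASFH].

## 2. Geometry and the junction matrix

By (F1) with $n=0$, degrees are at most $k$. We use the following facts.

* **(G1)** The level-$n$ stars cover $X$, and $\partial O_n(a)\subset J_n$. If $O_n(a)$ meets $O_n(b)$ and $b\ne a$, then $b\in\partial O_n(a)$.
* **(G2)** If $a\in J_{n+1}$, then $\bar O_n(a)\subset O_{n+1}(a)$. Also $O_n(s)\subset O_{n+1}(a)\setminus\{a\}$ for $s\in\partial O_n(a)$.
* **(G3)** If $a,b\in J_{n+1}$ are distinct, then $\bar O_n(a)\cap O_n(b)=\emptyset$.
* **(G4)** A ball of radius $R\ge2$ has at most $R^C$ points.

Here (G1) follows from the definition, (G2) from (F2), and (G3) from (G1) and (G2). By (F2), distinct points of $J_n$ are at distance at least $2^n$. So a ball of radius less than $2^{n-1}$ lies in one level-$n$ star, which gives (G4).

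Let $\Lambda\subset X$ be finite and $\operatorname{Im}z>0$. Write $H_\Lambda$ for the principal submatrix and $G_\Lambda=(H_\Lambda-z)^{-1}$. All principal submatrices and Schur complements of $H_\Lambda-z$ are complex symmetric with negative definite imaginary part, so they are invertible. For distinct $x,y\in\Lambda$, set
$$\chi_\Lambda(x,y)=\frac{G_{\Lambda\setminus y}(x,x)}{G_\Lambda(x,x)}=1-\frac{G_\Lambda(x,y)^2}{G_\Lambda(x,x)G_\Lambda(y,y)},\qquad \rho_\Lambda=|\chi_\Lambda-1|^{1/2}.\tag{1}$$
Both functions are symmetric in $x,y$. If $S=\{s_1,\dots,s_m\}\subset\Lambda\setminus x$ and $\Lambda_j=\Lambda\setminus\{s_1,\dots,s_{j-1}\}$, then
$$\frac{G_{\Lambda\setminus S}(x,x)}{G_\Lambda(x,x)}=\prod_{j=1}^m\chi_{\Lambda_j}(s_j,x).\tag{2}$$

**Lemma 4 (screening).** Suppose that $S\subset\Lambda\setminus\{x,y\}$ separates $x$ from $y$ in $\Lambda$, and that $|S|\le k^2$. If all the numbers $\rho_{\Lambda_j}(s_j,x)$ and $\rho_{\Lambda_j\setminus y}(s_j,x)$ are at most $\varepsilon\le1/2$, then $\rho_\Lambda(x,y)\le C_k\varepsilon$.

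*Proof.* Separation gives $G_{\Lambda\setminus S}(x,x)=G_{(\Lambda\setminus y)\setminus S}(x,x)$. Dividing (2) by the same identity for $\Lambda\setminus y$ gives
$$\chi_\Lambda(x,y)=\prod_j\frac{\chi_{\Lambda_j}(s_j,x)}{\chi_{\Lambda_j\setminus y}(s_j,x)}=1+O_k(\varepsilon^2).\qquad\square$$

Next let $\Gamma_1,\dots,\Gamma_{m-1}\subset X$ satisfy $x\in\Gamma_1$, $\bar\Gamma_j\subset\Gamma_{j+1}$ and $y\notin\bar\Gamma_{m-1}$. Put $S_0=\{x\}$, $S_j=\Lambda\cap\partial\Gamma_j$ and $S_m=\{y\}$. The rest of $\Lambda$ splits into the layers
$$A_0=(\Lambda\cap\Gamma_1)\setminus x,\qquad A_j=(\Lambda\cap\Gamma_{j+1})\setminus\bar\Gamma_j,\qquad A_{m-1}=\Lambda\setminus(\bar\Gamma_{m-1}\cup\{y\}).$$
Put $A_{-1}=A_m=\emptyset$, and order each $S_j$. For $0\le j<m$, $u\in S_j$ and $w\in S_{j+1}$, define
$$\Lambda_{uw}=A_{j-1}\cup S_j^{\le u}\cup A_j\cup S_{j+1}^{\le w}\cup A_{j+1},\qquad \rho_j=\max_{u,w}\rho_{\Lambda_{uw}}(u,w).$$
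An empty maximum is $0$. Note that
$$\rho_j\text{ depends only on the potential in }A_{j-1}\cup S_j\cup A_j\cup S_{j+1}\cup A_{j+1}.\tag{3}$$

**Lemma 5 (chain).** If $|S_j|\le N$ and $\rho_j\le1/(32N)$ for all $j$, then
$$\rho_\Lambda(x,y)\le\prod_{j=0}^{m-1}6N\rho_j .$$

*Proof.* Let $B$ be the junction matrix, that is, the Schur complement of $H_\Lambda-z$ onto $\bigcup_j S_j$. It is block tridiagonal. Its principal minors are nonzero, so $B_{jj}=L_jL_j^{\mathsf T}$ with $L_j$ lower triangular and invertible. With $L=\bigoplus L_j$ we have $B=L(1+T)L^{\mathsf T}$. The matrix $T$ has zero diagonal blocks, and its off-diagonal blocks are $T_j=L_j^{-1}B_{j,j+1}L_{j+1}^{-\mathsf T}$ and their transposes.

We claim that $|T_j(u,w)|\le2\rho_j$, and argue by induction on $(u,w)$ in the product order. The restriction of $B$ to $S_j^{\le u}\cup S_{j+1}^{\le w}$ is the Schur complement of $H_{\Lambda_{uw}}-z$. By triangularity, the factorization of $B$ restricts to this set. Since $u$ and $w$ come last in their blocks, $L$ changes the Schur complement onto $\{u,w\}$ only by a diagonal rescaling. Hence
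$$\rho_{\Lambda_{uw}}(u,w)=\frac{|M_{12}|}{|M_{11}M_{22}|^{1/2}},$$
where $M$ is the Schur complement of the restricted matrix $1+T$ onto $\{u,w\}$.

By induction, the other entries of the restricted $T_j$ are at most $2\rho_j$ in modulus. So $M_{11},M_{22},M_{12}$ differ from $1,1,T_j(u,w)$ by at most $8N\rho_j^2\le\rho_j/4$. The claim follows.

Thus $\|T_j\|\le2N\rho_j\le1/16$ and $\|T\|\le1/8$. The diagonal entries of $(1+T)^{-1}$ therefore have modulus at least $6/7$. In the Neumann series, each walk from block $0$ to block $m$ crosses every bond. Hence
$$|(1+T)^{-1}(x,y)|\le\sum_{l\ge m}2^l\,16^{m-l}\prod_j\|T_j\|\le\tfrac87\prod_j4N\rho_j .$$
The scalars $L_0$ and $L_m$ cancel in $\rho_\Lambda(x,y)$, and the lemma follows. $\square$

## 3. Mirrors

This section is deterministic. We construct potentials that reflect almost perfectly, with many different phases.

Fix $E\in\mathbb R$ and two points $\bar v\pm\lambda$, with $\lambda>0$, in the support of the law. A *configuration* is a potential that takes only these two values. Constants may depend on $k,H_0,E,\bar v,\lambda$.

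For a complex symmetric matrix $K$, let $D_T$ be the determinant left after deleting the rows and columns in $T$. The Desnanot–Jacobi identity says that
$$(\operatorname{adj}K)(u,w)^2=D_{\{u\}}D_{\{w\}}-D_\emptyset D_{\{u,w\}}\qquad(u\ne w).\tag{4}$$

**Lemma 6.** If $K$ is complex symmetric and $Y$ is any matrix supported in $F\times F$, then
$$|\det(K+Y)|\le C\max_{T\subset F}|D_T|,$$
where $C$ depends only on upper bounds for $|F|$ and $\|Y\|$.

*Proof.* By continuity we may assume that $K$ is invertible. Choose a diagonal matrix $\xi\in\{0,1\}^F$ that maximizes $|\det(K+\xi)|$. This maximum is at most $2^{|F|}\max_{T\subset F}|D_T|$.

Put $G=(K+\xi)^{-1}$. Changing one or two entries of $\xi$ gives, for suitable signs $e_u$,
$$|1+e_uG_{uu}|\le1,\qquad |(1+e_uG_{uu})(1+e_wG_{ww})-e_ue_wG_{uw}^2|\le1 .$$
So the entries of $G_{FF}$ are at most $2$ in modulus. Now use $\det(K+Y)=\det(K+\xi)\det(1+G_{FF}(Y-\xi))$. $\square$

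For $W\subset O_n(a)$, the *rim* of $W$ is the set of its vertices adjacent to $\partial O_n(a)$. It has at most $k^2$ points.

**Lemma 7 (barrier).** Let $W=Z\sqcup\Omega$ be finite, and let $F\subset\Omega$ have at most $2k^2$ points. Let $K$ equal $H_W-E$, except that its diagonal entries on $Z$ are prescribed complex numbers for which $K_Z$ is invertible. The set $Z$ may be empty. Then some configuration on $\Omega$ makes $K$ invertible, with $|K^{-1}(u,w)|\le C$ for $u,w\in F$.

Suppose in addition that $W\subset O_n(a)$, $Z\cup F\subset O_\ell(a)$ and $n\ge\ell+6$. Then we can also arrange that $|K^{-1}(u,w)|\le C(n-\ell)^{-1/2}$ for $u\in F$ and $w$ in the rim of $W$.

*Proof.* Average uniformly over configurations on $\Omega$, and denote this average by $\langle\cdot\rangle$. Let $K^\circ$ be the matrix with potential $\bar v$ on $\Omega$, and let $D_T$ denote its minors. For $T\subset\Omega$, put $\varpi(T)=\lambda^{2|T|}|D_T|^2$. The determinant is affine in each diagonal entry, so Parseval's identity gives
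$$\langle|\det K|^2\rangle=\sum_{T\subset\Omega}\varpi(T)=:\Xi\ge\varpi(\Omega)>0 .$$
In the same way,
$$\langle|(\operatorname{adj}K)(u,w)|^2\rangle=\sum_{T\subset\Omega\setminus\{u,w\}}\lambda^{2|T|}|\mathcal N_T|^2,$$
where $\mathcal N_T$ is the $(u,w)$ cofactor of $K^\circ$ with $T$ deleted. By (4), or directly if $u=w$,
$$\lambda^{2|T|}|\mathcal N_T|^2\le C\sum_{T'\subset\{u,w\}}\varpi(T\cup T').\tag{5}$$
So each cofactor with $u,w\in\Omega$ has mean square at most $C\Xi$.

Under the additional hypothesis, consider the sets $S_j=W\cap\partial O_j(a)$ for $j=\ell+1,\ell+4,\dots$, with $j\le n-3$. There are $M\ge c(n-\ell)$ of them, and each separates $F$ from the rim. By (G2), their closures are disjoint and avoid $Z$, $F$ and the rim.

Let $\mathcal B$ be the family of sets $T\subset\Omega$ that contain no $S_j$. Fix $T\in\mathcal B$ and $j$. The matrix $K^\circ_{W\setminus T}$ differs from $1_{S_j\setminus T}\oplus K^\circ_{W\setminus(T\cup S_j)}$ by a bounded matrix supported on $\bar S_j$. Lemma 6 gives a set $T_j\subset\Omega$ with
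$$T\cup S_j\subset T_j\subset T\cup\bar S_j,\qquad \varpi(T)\le C\varpi(T_j).$$
The set $T_j$ contains $S_j$ and none of the other cutsets. It therefore determines $j$, and it determines $T$ up to boundedly many choices. Summing over $(T,j)$ gives $M\sum_{T\in\mathcal B}\varpi(T)\le C\Xi$.

If $u\in F$ and $w$ is in the rim, then $\mathcal N_T=0$ unless $T\in\mathcal B$. Using (5) again and enlarging $C$, we obtain
$$\Big\langle\sum_{F\times F}|\operatorname{adj}K|^2+M\sum_{F\times\text{rim}}|\operatorname{adj}K|^2\Big\rangle<C\,\langle|\det K|^2\rangle .$$
Without the additional hypothesis, this holds with the second sum omitted. Some configuration satisfies the strict inequality without the averages, and that configuration has the required properties. $\square$

For $t\in\mathbb R\cup\{\infty\}$, put $g(t)=1/(i-t)$. We use the chordal distance $|g(t)-g(t')|$. It equals $|\det(e,e')|$, where $e,e'$ are unit vectors representing $t,t'$ in homogeneous coordinates.

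An *$n$-branch at $a\in J_n$* is a set $U\subset O_n(a)$ that contains a path from $a$ to the rim of $U$. Given a configuration on $U\setminus a$, let $K$ be $H_U-E$ with its $(a,a)$ entry replaced by $i$. The configuration is a **$\tau$-mirror** if $K$ is invertible and $|K^{-1}(a,u)|\le\tau$ for all $u$ in the rim.

All other entries of $K$ are real. So Cramer's rule gives $K^{-1}(a,a)=g(t)$ for some $t\in\mathbb R\cup\{\infty\}$. We call $t$ the *value* of the mirror.

**Lemma 8 (gluing).** Let $W$ be finite, and let $S\subset W\cap J_{m+1}$ have at most $k+1$ points. Suppose that, for each $s\in S$, the set $W\cap O_m(s)$ is an $m$-branch carrying a $\tau$-mirror of value $t_s$, where $\tau\le1$. Let $K_W$ be $H_W-E$ with the diagonal entries on $S$ replaced by $i$. Then the mirrors extend to a configuration on $W\setminus S$ for which $K_W$ is invertible and
$$\mathbf g:=K_W^{-1}|_{S\times S}=\operatorname{diag}\big(g(t_s)\big)+O(\tau^2).$$

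Suppose in addition that $W\subset O_n(a)$, that $\bar O_m(s)\subset O_\ell(a)$ for all $s\in S$, and that $n\ge\ell+6$. Then we can also arrange that $|K_W^{-1}(s,u)|\le C(n-\ell)^{-1/2}$ for $s\in S$ and $u$ in the rim of $W$.

*Proof.* Write $K=K_W$. Put $Z=W\cap\bigcup_sO_m(s)$ and $F=W\cap\bigcup_s\partial O_m(s)$. By (G3), $Z\cap F=\emptyset$ and $K_Z$ is the direct sum of the mirror matrices. Apply Lemma 7, and use
$$(K^{-1})_{ZZ}=K_Z^{-1}+K_Z^{-1}K_{ZF}(K^{-1})_{FF}K_{FZ}K_Z^{-1},\qquad (K^{-1})_{Z\Omega}=-K_Z^{-1}K_{ZF}(K^{-1})_{F\Omega}.$$
The rows of $K_Z^{-1}K_{ZF}$ indexed by $S$ are $O(\tau)$. $\square$

**Proposition 9.** For every $q\ge1$ there is $\sigma_q>0$ with the following property. For every $\tau>0$ and all sufficiently large $n$, every $n$-branch carries $q$ $\tau$-mirrors whose values are pairwise at distance at least $\sigma_q$. One of these values is at distance at least $\sigma_q$ from $\infty$.

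*Proof.* Let $U$ be an $n$-branch at $a$. For $q=1$, apply Lemma 7 with $W=U\setminus a$, $Z=\emptyset$ and $\ell=1$, taking for $F$ the neighbours of $a$ in $U$. With $G=(H_W-E)^{-1}$, the value
$$t=\sum_{u,w\in F}H_0(a,u)G(u,w)H_0(w,a)$$
is bounded. On the rim, $K^{-1}(a,w)=-g(t)\sum_{u\in F}H_0(a,u)G(u,w)=O(n^{-1/2})$.

Now assume the statement for $q$. Let $\tau_0$ be small, and fix $m$ such that every $m$-branch carries $q$ $\tau_0$-mirrors as in the statement. In Steps 1–3, the constants $c,C$ may depend on $q$ and $\sigma_q$. They do not depend on $\tau_0$, $m$, $n$ or $U$.

*Step 1: cutting the branch.* Let $n$ be large. Choose an inclusion-minimal set $S\subset U\cap\partial O_{m+1}(a)$ that separates $a$ from $\partial O_{m+2}(a)$ in $U$. It is nonempty. Let $U_0\subset O_{m+2}(a)$ be the component of $a$ in $U\setminus S$, and put $W=U\setminus U_0$. All edges from $U_0$ to $W$ end in $S$.

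By minimality, each $s\in S$ lies on a path in $U$ from $a$ to $\partial O_{m+2}(a)$ that meets $S$ only at $s$. The part before $s$ lies in $U_0$. The part after $s$ lies in $W$ and leaves $O_m(s)$. So $W\cap O_m(s)$ is an $m$-branch at $s$. By (G2), both parts of Lemma 8 apply, with $\ell=m+2$.

*Step 2: the inner part.* Fix a configuration on $U_0\setminus a$. In $H_{U_0\cup S}-E$, replace the $(a,a)$ entry by a variable $\zeta$ and the $S\times S$ block by a variable matrix $Y$. Call the result $\mathcal K(\zeta,Y)$, and write
$$\det\mathcal K(\zeta,Y)=P_0(Y)+\zeta P_1(Y).$$
Both $P_0$ and $P_1$ are real linear combinations of minors of $Y$. For any such polynomial $P$, write $p(\xi)=P(\operatorname{diag}\xi)$. This is multi-affine in $\xi\in\mathbb R^S$. By (4),
$$p_1\,\partial_sp_0-p_0\,\partial_sp_1=\mathcal N_s^2,\tag{6}$$
where $\mathcal N_s$ is the $(a,s)$ cofactor. It is multi-affine in the potential and in the $\xi_{s'}$ with $s'\ne s$.

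Fix $s$, and take a shortest path from $a$ to $s$ in $U_0\cup S$. The coefficient in $\mathcal N_s$ of the product of all diagonal variables off this path is, up to sign, the product of $H_0$ along the path. So $\mathcal N_s$ is a nonzero multi-affine polynomial. We may therefore choose the configuration on $U_0\setminus a$ so that $\mathcal N_s$ is nonzero as a polynomial in $\xi$. By (6), $p_0$ and $p_1$ are then linearly independent.

Choose real linear combinations $P,P'$ of $P_0,P_1$ such that the coefficient vectors of $p,p'$ are orthonormal. Each of $P,P'$ is a multiple of some $\det\mathcal K(\zeta,\cdot)$, or a limit of such multiples. By Lemma 6, all coefficients of $P$ and $P'$ are bounded by $C$.

For an orthonormal pair, the Wronskians $p'\partial_sp-p\,\partial_sp'$ cannot all vanish, since $p/p'$ is not constant. By compactness, one of them has norm at least $c$. Call its index $s_*$. By (6), this Wronskian equals $\pm\widetilde{\mathcal N}^2$, where $\widetilde{\mathcal N}$ is multi-affine in $(\xi_s)_{s\ne s_*}$ and has norm at least $c$.

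*Step 3: producing $q+1$ choices.* At each $s\in S$ we must choose a mirror, of value $t_s$, and a potential $v_s\in\{\bar v\pm\lambda\}$. Put $h_s=H_0(s,s)+v_s-E$ and $\xi_s=h_s-t_s$.

For $s\ne s_*$, choose a mirror with $|t_s|\le1/\sigma_q$. Then $\xi_s$ has two possible values, which are bounded and differ by $2\lambda$. Since $\widetilde{\mathcal N}$ is multi-affine, we can fix these $v_s$ so that $|\widetilde{\mathcal N}(\xi)|\ge c$.

At $s_*$, there are $q+1$ choices for which the points $\xi_{s_*}$ are pairwise at chordal distance at least $c$. Indeed, $v_{s_*}=\bar v-\lambda$ gives $q$ such points. A finite subset of $\mathbb R\cup\{\infty\}$ that contains a real point is not mapped into itself by translation by $2\lambda$. So $v_{s_*}=\bar v+\lambda$ gives one more point. Compactness makes the separation uniform.

With $h=\operatorname{diag}(h_s)$, define
$$\widehat P(\mathbf g,h)=\det\mathbf g\cdot P(\mathbf g^{-1}+h-i).$$
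By Jacobi's formula for the minors of an inverse, $\widehat P$ is a polynomial in $\mathbf g$ and $h$. It depends linearly on $P$, so $\widehat P$ and $\widehat P'$ have bounded coefficients. For $\mathbf g=\operatorname{diag}(g(t_s))$,
$$\binom{\widehat P}{\widehat P'}=\Big(\prod_{s\ne s_*}g(t_s)\Big)\,\mathcal M\binom{1+g(t_{s_*})(h_{s_*}-i)}{g(t_{s_*})}.$$
Here $\mathcal M$ is the coefficient matrix of $p,p'$ as affine functions of $\xi_{s_*}$, so $|\det\mathcal M|=\widetilde{\mathcal N}(\xi)^2$. The last vector has norm comparable to $1$ and represents $\xi_{s_*}$.

Thus the $q+1$ choices give bounded vectors $(\widehat P,\widehat P')$ whose pairwise determinants are at least $c$ in modulus. We now fix $\tau_0$ so small that this remains true, with $c/2$, for the actual matrices $\mathbf g$ supplied by Lemma 8. This also fixes $m$. We have constructed $q+1$ configurations on $U\setminus a$.

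*Step 4: these configurations are mirrors.* Constants may now depend on $m$, but not on $n$ or $U$. There are only finitely many possible matrices $\mathcal K(0,0)$. Hence the $q+1$ vectors $(\widehat P_0,\widehat P_1)$ are also bounded, with pairwise determinants bounded below. In particular, their norms are bounded below.

Let $K(\zeta)$ be $H_U-E$ with its $(a,a)$ entry replaced by $\zeta$. Eliminating $W\setminus S$ gives the Schur complement $\mathcal K(\zeta,\mathbf g^{-1}+h-i)$. Therefore
$$\det K(\zeta)=\det K_W\cdot(\widehat P_0+\zeta\widehat P_1).$$
If $H_{W\setminus S}-E$ is singular, this identity follows by continuity in $E$.

The left side is real for real $\zeta$, so $(\widehat P_0,\widehat P_1)$ is a complex multiple of a real vector. Thus $|\widehat P_0+i\widehat P_1|$ equals its norm and is bounded below. So $K=K(i)$ is invertible, and the $q+1$ values $-\widehat P_0/\widehat P_1$ are uniformly separated. Since there are at least two of them, one is bounded away from $\infty$.

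By Cramer's rule, each entry $K^{-1}(a,w)$ with $w\in U_0\cup S$ is a polynomial in $\mathbf g,h$ with bounded coefficients, divided by $\widehat P_0+i\widehat P_1$. These entries are therefore bounded. For $u$ in the rim, extend $\phi=K_W^{-1}\delta_u$ by zero to $U_0$. Then $K\phi=\delta_u+r$, where $r$ is supported in $U_0\cup S$ and $\|r\|\le C\max_S|\phi|$. By Lemma 8,
$$K^{-1}(a,u)=-(K^{-1}r)(a)=O\big((n-m-2)^{-1/2}\big).$$
This is at most $\tau$ in modulus for large $n$, which completes the induction. $\square$

## 4. The initial estimate

Fix $z$ with $\operatorname{Im}z>0$. We say that **$\mathcal H_n(\varepsilon,p)$ holds at $z$** if the following is true. For every $a\in J_n$, every finite $\Lambda\ni a$, every $y\in\Lambda\setminus O_n(a)$, and *every fixed potential outside $O_n(a)$*,
$$\mathbb P\big(\rho_\Lambda(a,y)>\varepsilon\big)\le p .$$
The probability is over the potential in $O_n(a)$. Clearly $\mathcal H_n(\varepsilon,p)$ implies $\mathcal H_{n+1}(\varepsilon,p)$. We first prove such a bound for an auxiliary law.

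**Lemma 10.** Given $E\in\mathbb R$ and $\varepsilon>0$, there are $n\ge1$ and $r,\alpha>0$ with the following property. For $a\in J_n$ and finite $\Lambda\ni a$, there is a probability law $\nu$ for the potential in $O_n(a)$ such that:

1. $\nu$ depends on $\Lambda$ only through $\Lambda\cap\bar O_n(a)$.
2. $\alpha\nu\le\mathbb P$.
3. $\nu(\rho_\Lambda(a,y)>\varepsilon)\le\varepsilon$ for all $y\in\Lambda\setminus O_n(a)$, all exterior potentials, and all $z$ with $\operatorname{Im}z>0$ and $|z-E|<r$.

*Proof.* Let $U$ be the union of those components of $(\Lambda\cap O_n(a))\setminus a$ that are adjacent both to $a$ and to $\Lambda\cap\partial O_n(a)$. If $U=\emptyset$, then $\rho_\Lambda(a,y)=0$ and we take $\nu=\mathbb P$. Otherwise let $S=\Lambda\cap\partial U$, so that $a\in S\subset\{a\}\cup\partial O_n(a)$. Put $W=U\cup S$. Each $W\cap O_{n-1}(s)$, $s\in S$, is an $(n-1)$-branch.

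Fix a large $q$ and put $\sigma=\sigma_{q+1}$. Apply Proposition 9 with $q+1$, and discard the value closest to $\infty$. For large $n$, each of these branches then carries $q$ $\tau$-mirrors whose values lie in $[-2/\sigma,2/\sigma]$ and differ pairwise by at least $\sigma$.

For each choice $t=(t_s)_{s\in S}$, Lemma 8 gives a configuration $v^t$ on $U$. For small $\tau$, the matrix $\mathbf g$ is invertible. Hence $\det(H_U-E)=\det K_W\det\mathbf g\ne0$. At $z=E$, the matrix
$$\Sigma=H_{SU}(H_U-z)^{-1}H_{US}$$
equals $i-\mathbf g^{-1}$. Given $\theta>0$, we can therefore choose $\tau$, and then $n$, so that
$$\|\Sigma-\operatorname{diag}t\|<\theta.\tag{7}$$
By continuity, (7) persists when $|z-E|<r$ and $|V_u-v^t_u|<r$ for all $u\in U$. Only finitely many matrices occur for this $n$, so $r>0$ can be chosen uniformly.

Define $\nu$ by choosing $t$ uniformly and then conditioning $\mathbb P$ on the event that $|V_u-v_u^t|<r$ for all $u\in U$. Properties 1 and 2 hold, with $\alpha=\min_\pm\mathbb P(|V_x-(\bar v\pm\lambda)|<r)^{k^n}$.

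Fix the potential outside $U$, and let $\Lambda'$ be either $\Lambda$ or $\Lambda\setminus y$. The component of $a$ in $\Lambda\setminus U$ lies in $O_n(a)$. So the Schur complement of $H_{\Lambda'}-z$ onto $S\cap\Lambda'$ has the form $(b\oplus B)-\Sigma|_{S\cap\Lambda'}$. The scalar $b$, which sits at $a$, is the same for both choices of $\Lambda'$. The matrix $B$ has negative definite imaginary part. Neither depends on the potential in $U$.

Put $\mathcal R=(B-\operatorname{diag}t)^{-1}$, and let $\mathcal R^{(s)}$ be the corresponding inverse with $s$ deleted. The diagonal entry of any of these inverses at $s'$ has the form $1/(\zeta-t_{s'})$, with $\zeta$ independent of $t_{s'}$. So it exceeds $2/\sigma$ in modulus with probability at most $1/q$. The off-diagonal entries satisfy
$$\mathcal R(s,s')^2=\mathcal R(s,s)\big(\mathcal R(s',s')-\mathcal R^{(s)}(s',s')\big).$$
Thus, with probability at least $1-C_k/q$, we have $|b-t_a|\ge\sigma/2$ and $\|\mathcal R\|\le C_k/\sigma$ for both choices of $\Lambda'$.

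On this event, if $\theta/\sigma$ is small, (7) gives
$$1/G_{\Lambda'}(a,a)=b-t_a+O(\theta)$$
for both choices of $\Lambda'$. By (1), $\rho_\Lambda(a,y)^2\le C\theta/\sigma$. Choose $q$ large, and then $\theta$ small. $\square$

**Proposition 11.** For every compact interval $I'$ and every $\delta>0$, there are $n$ and $\eta_0>0$ such that $\mathcal H_n(\delta,\delta)$ holds whenever $\operatorname{Re}z\in I'$ and $0<\operatorname{Im}z\le\eta_0$.

*Proof.* By compactness and monotonicity in $n$, it suffices to treat $z$ near a fixed $E$. Take $n_0,r,\alpha$ from Lemma 10 for a small $\varepsilon$.

For $a\in J_n$, the sets $S_j=\Lambda\cap\partial O_j(a)$, $n_0<j<n$, separate $a$ from $y$. By (G2) and (G3), the stars $O_{n_0}(s)$ with $s\in\bigcup_jS_j$ are disjoint. Their closures lie in $O_n(a)\setminus a$ and contain no other point of $\bigcup_jS_j$.

Write the law in each of these stars as $\alpha\nu_s+(1-\alpha)\nu_s'$, and select the components by independent coins. With probability at least $1-(1-\alpha^k)^{n-n_0-1}$, there is a $j$ for which every $s\in S_j$ selects $\nu_s$.

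Condition on such an outcome of the coins, and apply Lemma 4 to $S_j$. The two domains used there for $s$ agree with $\Lambda$ on $\bar O_{n_0}(s)$, so $\nu_s$ serves for both. We obtain $\rho_\Lambda(a,y)\le C_k\varepsilon$ with conditional probability at least $1-2k\varepsilon$. Choose $\varepsilon$ small, and then $n$ large. $\square$

## 5. Multiscale analysis

**Lemma 12.** There are $C,\delta_0>0$, depending only on $k$, such that $\mathcal H_n(\delta,\delta)$ with $\delta\le\delta_0$ implies $\mathcal H_{n+12}(C\delta^2,C\delta^2)$.

*Proof.* Assume $\mathcal H_n(\varepsilon,p)$ with $\varepsilon$ small. Let $a\in J_{n+6}$ and $y\in\Lambda\setminus O_{n+6}(a)$, and fix the potential outside $O_{n+6}(a)$. Use Lemma 5 with $x=a$, $m=6$, $N=k$ and $\Gamma_j=O_{n+j}(a)$.

For $u\in S_j$ with $0\le j\le5$, the star $O_n(u)$ lies in $O_{n+6}(a)$ and misses $S_{j+1}$. Hence $\mathbb P(\rho_j>\varepsilon)\le k^2p$. Lemma 5 gives
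$$\mathcal H_n(\varepsilon,p)\ \Longrightarrow\ \mathcal H_{n+6}\big((6k\varepsilon)^6,\,6k^2p\big).\tag{8}$$

We can instead improve the probability. Suppose that $\rho_\Lambda(a,y)>C_k\varepsilon$, with $C_k\ge1$ from Lemma 4. By Lemma 5, $\rho_j>\varepsilon$ for some $j$. Put $l=5$ if $j\le2$, and $l=1$ if $j\ge3$. By Lemma 4, one of at most $2k$ specified events $\{\rho_{\Lambda'}(s,a)>\varepsilon\}$, with $s\in S_l$, also occurs.

Now $\Lambda\cap O_n(s)\subset A_{l-1}\cup S_l\cup A_l$. By (3), $\rho_j$ does not depend on the potential in $O_n(s)$. Conditioning on the exterior of this star shows that the two events occur together with probability at most $k^2p\cdot p$. Thus
$$\mathcal H_n(\varepsilon,p)\ \Longrightarrow\ \mathcal H_{n+6}\big(C_k\varepsilon,\,12k^3p^2\big).\tag{9}$$
Apply (8) and then (9). $\square$

Fix a compact interval $I$ of positive length. For an interval $\Delta$, write $c\Delta$ for its concentric dilation by $c$. By Proposition 11 and Lemma 12, there are $n_1$ and $\eta_0$ such that $\mathcal H_{n_1+12j}(e^{-2^j},e^{-2^j})$ holds for all $j\ge0$ and all $z$ in
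$$\mathcal Z=\{z:\operatorname{Re}z\in3I,\ 0<\operatorname{Im}z\le\eta_0\}.$$

**Proposition 13.** There are $\gamma,\beta'\in(0,1)$ such that, for all large integers $R$,
$$\mathbb P\big(\rho_\Lambda(x,y)>e^{-\gamma R}\big)\le e^{-R^{\beta'}}$$
whenever $z\in\mathcal Z$, $\Lambda$ is finite, $x,y\in\Lambda$ and $d(x,y)\ge R$.

*Proof.* We first obtain a stretched exponential bound. Let $n=n_1+12j$ be maximal with $k^{n+2}<R$, and choose $a\in J_n$ with $x\in O_n(a)$. The set
$$\partial\Big(O_n(a)\cup\bigcup_{b\in\partial O_n(a)}O_n(b)\Big)$$
consists of at most $k^2$ points of $J_n$ and separates $x$ from $y$. By (G1), none of their level-$n$ stars contains $x$. Lemma 4 and $\mathcal H_n$ therefore give $\beta\in(0,1)$ such that, for large $R$,
$$\mathbb P\big(\rho_\Lambda(x,y)>e^{-R^\beta}\big)\le e^{-R^\beta}.\tag{10}$$

Put $\beta'=\beta/5$. Let $\gamma_R$ be the largest $\gamma\le1$ for which the assertion holds at scale $R$. By (10), $\gamma_RR\ge R^\beta$.

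Let $\ell=\lfloor\sqrt R\rfloor$. Use Lemma 5 with $m=\ell$, $\Gamma_j=\{u:d(x,u)<j\ell\}$ and $N=R^C$. Points of consecutive sets $S_j$ are at distance at least $\ell$. By (10), outside an event of probability $\ell N^2e^{-\ell^\beta}$, all $\rho_j$ are at most $e^{-\ell^\beta}\le1/(32N)$.

Each event $\{\rho_j>e^{-\gamma_\ell\ell}\}$ has probability at most $N^2e^{-\ell^{\beta'}}\le\ell^{-2}$. By (3), these events are independent within each residue class of $j$ modulo $3$. So the probability that at least $3\sqrt\ell$ of them occur is at most $3\ell^{-\sqrt\ell}$.

For large $R$, the two exceptional probabilities sum to less than $e^{-R^{\beta'}}$. Outside the exceptional events,
$$\rho_\Lambda(x,y)\le\big(6Ne^{-\gamma_\ell\ell}\big)^{\ell-3\sqrt\ell}.$$
We have $\log(6N)\le\ell^{-\beta/2}\gamma_\ell\ell$ and $\ell^2\ge R(1-2/\ell)$. Hence
$$\gamma_R\ge\gamma_\ell\,(1-6\ell^{-\beta/2}).$$
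Iterate this until the scale lies in a fixed range $[R_1,R_1^2)$, with $R_1$ large. The product of the factors is bounded below. So $\inf_{R\ge R_1}\gamma_R>0$. $\square$

## 6. From fixed energy to localization

Let $R=\lfloor d(x,y)/2\rfloor$ be large. The balls $B_x=\{u:d(x,u)<R\}$ and $B_y$ are disjoint. Let $\mu_x^0$ be the spectral measure of $H_{B_x}$ at $\delta_x$, and define $\mu_y^0$ in the same way. Consider the three random real measures
$$\vartheta\in\{\mu_{xx}-\mu_x^0,\ \ \mu_{yy}-\mu_y^0,\ \ \mu_{xy}\},$$
each of total variation at most $2$. Put $F_\vartheta(z)=\int(t-z)^{-1}d\vartheta(t)$. We claim that
$$\mathbb P\big(\operatorname{Im}z\,|F_\vartheta(z)|>\varepsilon\big)\le p\qquad\text{for every }z\in\mathcal Z,\tag{11}$$
with $\varepsilon=e^{-\gamma R}$ and $p=e^{-R^{\beta'/2}}$.

First replace $H$ by $H_\Lambda$ for a large finite $\Lambda$. For the diagonal measures, use (2) with $S=\partial B_x$ or $\partial B_y$, Proposition 13, and $\operatorname{Im}z\,\|G_\Lambda\|\le1$. For $\mu_{xy}$, use $\operatorname{Im}z\,|G_\Lambda(x,y)|\le\rho_\Lambda(x,y)$. Finitely supported functions form a core for $H$, so $H_\Lambda\to H$ in the strong resolvent sense as $\Lambda\uparrow X$. Fatou's lemma now gives (11).

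The next two results use only (11), for some $e^{-R}\le\varepsilon\le1$ and $0<p\le1$. Letting $\operatorname{Im}z\to0$ in (11) gives
$$\mathbb P\big(|\vartheta(\{t\})|>\varepsilon\big)\le p\qquad(t\in2I).\tag{12}$$

**Lemma 14.** Let $L\ge1$ and $0<\eta\le\min(\eta_0,|I|)/2$. Let $f$ be a deterministic real smooth function, supported in a subinterval of $2I$ of length at most $L\eta$. Suppose that $\|f^{(j)}\|_\infty\le\eta^{-j}$ for $0\le j\le R+1$. Then, with probability at least $1-CLp$,
$$\Big|\int f\,d\vartheta\Big|\le CL\sqrt\varepsilon .$$

*Proof.* Consider the segment at height $\eta$ above the given interval. Its $\eta/2$-neighbourhood lies in $\mathcal Z$ and has area at most $CL\eta^2$. Call a point of this neighbourhood bad if $\operatorname{Im}z\,|F_\vartheta(z)|>\varepsilon$. By (11) and Markov's inequality, with probability at least $1-CLp$ the bad set has area at most $\pi\eta^2/8$.

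On the neighbourhood we have $\eta|F_\vartheta|/4\le1$, and off the bad set $\eta|F_\vartheta|/4\le\varepsilon$. Apply subharmonicity of $\log|F_\vartheta|$ on discs of radius $\eta/2$. This gives $\eta|F_\vartheta|\le4\sqrt\varepsilon$ on the whole segment.

For $u_0>0$, put
$$\Phi(u)=\int\sum_{j=0}^R f^{(j)}(t)\frac{(iu)^j}{j!}\,F_\vartheta(t+iu+iu_0)\,dt .$$
Integration by parts gives
$$\Phi'(u)=-i\int f^{(R+1)}(t)\frac{(iu)^R}{R!}\,F_\vartheta(t+iu+iu_0)\,dt .$$
Since $|F_\vartheta|\le2/u$ here, $|\Phi(\eta)-\Phi(0)|\le2L/R!$. As $u_0\to0$, we have $\operatorname{Im}\Phi(0)\to\pi\int f\,d\vartheta$ and $\limsup|\Phi(\eta)|\le4eL\sqrt\varepsilon$. Finally, $1/R!\le\sqrt\varepsilon$ for large $R$. $\square$

**Proposition 15.** If (11) holds and $R$ is large, then
$$\mathbb P\big(Q_I(x,y)>R^Cp^{-1/2}\varepsilon^{1/4}\big)\le R^Cp^{1/4}.$$

*Proof.* We build a deterministic partition of unity which, with high probability, separates the independent sets $\mathcal E_x=\operatorname{spec}H_{B_x}$ and $\mathcal E_y=\operatorname{spec}H_{B_y}$, apart from a few fixed energies.

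Define the measure $\mathfrak m(A)=\mathbb E|\mathcal E_x\cap A|+\mathbb E|\mathcal E_y\cap A|$. Put $\kappa=p^{1/4}$ and
$$M=1+\mathfrak m(\mathbb R)/\kappa\le R^Cp^{-1/4}.$$
Let $\mathcal A=\{t\in2I:\mathfrak m(\{t\})\ge\kappa\}$, so that $|\mathcal A|\le M$.

Choose closed intervals $\Delta_1,\Delta_2,\dots\subset2I$ successively, for as long as possible, taking $\Delta_j$ of minimal length subject to
$$\mathfrak m\Big(\Delta_j\setminus\Big(\mathcal A\cup\bigcup_{1\le l<j}\Delta_l\Big)\Big)\ge\kappa .$$
Minimizers exist by compactness and upper semicontinuity. Their lengths are positive and nondecreasing. The process stops after $N\le M-1$ steps.

Put $\Delta_0=I$. For $0\le j\le N$, choose a smooth function $h_j$ with
$$1_{\Delta_j}\le h_j\le1_{2\Delta_j},\qquad \|h_j^{(l)}\|_\infty\le(CR/|\Delta_j|)^l\quad(l\le R+1).$$
Such a function is obtained by convolving $1_{\frac32\Delta_j}$ with $R+1$ mollifiers, each of radius $|\Delta_j|/(4R+4)$. Define
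$$g_j=h_0\prod_{l=1}^j(1-h_l),\qquad f_j=g_{j-1}-g_j\quad(1\le j\le N),\qquad f_{N+1}=g_N .$$
Then $f_j\ge0$ and $\sum_jf_j=h_0\ge1_I$.

*Separation of the local spectra.* Let $Y_j=\{f_j>0\}\setminus\mathcal A$. For $j\le N$, this set lies in $2\Delta_j\cap2I$ and avoids $\Delta_1,\dots,\Delta_{j-1}$. The set $2\Delta_j\cap2I$ is a union of three closed intervals shorter than $\Delta_j$. Minimality therefore gives $\mathfrak m(Y_j)\le3\kappa$. The stopping rule gives $\mathfrak m(Y_{N+1})\le\kappa$. By independence, outside an event of probability $9M\kappa^2$,
$$\text{no }Y_j\text{ meets both }\mathcal E_x\text{ and }\mathcal E_y.\tag{13}$$

*Comparison with the infinite system.* Telescoping from the longest interval to the shortest gives
$$g_j=h_0-\sum_{l=1}^j h_0h_l\prod_{l<l'\le j}(1-h_{l'}).$$
By the Leibniz rule, the $l$-th summand satisfies the hypotheses of Lemma 14 with $\eta=|\Delta_l|/(CMR)$ and $L=2CMR$. So does $h_0$, with $l=0$. At most $M^2$ functions occur in all.

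By Lemma 14 and (12), outside an event of probability $CM^3Rp$, all three measures $\vartheta$ satisfy $|\vartheta(\{t\})|\le\varepsilon$ for $t\in\mathcal A$, and
$$\Big|\int_{\mathbb R\setminus\mathcal A}f_j\,d\vartheta\Big|\le\varepsilon':=CM^2R\sqrt\varepsilon\qquad\text{for all }j .$$

Suppose that these bounds and (13) hold, and fix $j$. One of the local spectra, say $\mathcal E_x$, misses $Y_j$. Then $\int_{\mathbb R\setminus\mathcal A}f_j\,d\mu_x^0=0$, so $\int_{\mathbb R\setminus\mathcal A}f_j\,d\mu_{xx}\le\varepsilon'$. The Cauchy–Schwarz inequality gives $\int_{\mathbb R\setminus\mathcal A}f_j\,d|\mu_{xy}|\le\sqrt{\varepsilon'}$. Summing over $j$ and adding the atoms in $\mathcal A$,
$$Q_I(x,y)\le M\sqrt{\varepsilon'}+M\varepsilon\le R^Cp^{-1/2}\varepsilon^{1/4}.$$
The exceptional events have total probability at most $R^Cp^{1/4}$. $\square$

**Proof of Theorem 1.** Insert $\varepsilon=e^{-\gamma R}$ and $p=e^{-R^{\beta'/2}}$ into Proposition 15. Since $R^Cp^{-1/2}=e^{o(R)}$, the assertion follows for large $d(x,y)$, with smaller exponents. Bounded distances are absorbed into $C$. $\square$

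**Proof of Corollary 2.** Apply Theorem 1, (G4) and the Borel–Cantelli lemma. Almost surely, for every $x$ and every $I=[-n,n]$, there is a finite $C_{x,I}$ with $Q_I(x,y)\le C_{x,I}e^{-\gamma_Id(x,y)}$ for all $y$. Hence
$$\sum_y\sup_t|\langle\delta_y,e^{-itH}1_I(H)\delta_x\rangle|^2<\infty .$$
By the RAGE theorem, $1_I(H)\delta_x$ lies in the pure point subspace. So $H$ has pure point spectrum.

For an eigenvalue $E\in I$, the vectors $1_{\{E\}}(H)\delta_x$ span a dense subspace of its eigenspace. Each is bounded in modulus by $Q_I(x,\cdot)$. The Gram–Schmidt process produces an orthonormal basis of finite linear combinations of these vectors, and each of them decays exponentially. $\square$

**Proof of Theorem 3.** We use the standard a priori bound [ASFH; AW, Chapter 8]. If $2s>0$ is smaller than the Hölder exponent of the law, then
$$\mathbb E\big(|G_\Lambda(u,w)|^{2s}\,\big|\,V_v,\ v\notin\{u,w\}\big)\le C$$
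uniformly in $\Lambda,u,w,z$. Together with (10) and the Cauchy–Schwarz inequality, this gives $\mathbb E|G_\Lambda(x,u)|^s\le Ce^{-cr^\beta}$ for $d(x,u)\ge r$ and $z\in\mathcal Z$.

Split $\Lambda$ into $B$, $S$ and $\Lambda'$, according as the distance from $x$ is at most $r$, equal to $r+1$, or at least $r+2$. For $y\in\Lambda'$,
$$G_\Lambda(x,y)=\sum_{u\in B,\ u',w'\in S,\ w\in\Lambda'}G_B(x,u)H_0(u,u')G_\Lambda(u',w')H_0(w',w)G_{\Lambda'}(w,y).$$
Average first over $V_{u'}$ and $V_{w'}$, and then use the independence of the potentials in $B$ and $\Lambda'$. For a fixed large $r$, (G4) gives
$$\mathbb E|G_\Lambda(x,y)|^s\le\tfrac12\max_{w\in\Lambda',\ d(x,w)=r+2}\mathbb E|G_{\Lambda'}(w,y)|^s .$$
By iteration, $\mathbb E|G_\Lambda(x,y)|^s\le Ce^{-cd(x,y)}$.

For $\vartheta=\mu_{xx}-\mu_x^0$ and for $\vartheta=\mu_{xy}$, the resolvent identity gives
$$\operatorname{Im}z\,|F_\vartheta(z)|\le C\sum_{d(x,u)=R-1}|G_{B_x}(x,u)|.$$
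The same holds with $y$ in place of $x$. By Markov's inequality, (11) holds with $\varepsilon=e^{-\gamma R}$ and $p=e^{-\gamma R/4}$ for some small $\gamma>0$. Proposition 15 and the bound $Q_I\le1$ complete the proof. $\square$
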